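\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aleq}{\lesssim}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\ }

\title{Unconditional uniqueness for half-wave maps}
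\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that half-wave maps are unique in the scaling-critical class $C_t\dot H^{d/2}$ in every dimension $d\geq 3$, with no additional space-time assumption. For $d=1$ we prove uniqueness of all finite-energy weak solutions, and for $d=2$ uniqueness in $L^\infty_t\dot H^{5/4}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
A half-wave map is a solution $\bu:\R^d\times[0,T]\to\S^2\subset\R^3$ of
\begin{equation}\label{eq:hwm}
\partial_t\bu=\bu\wedge D\bu,\qquad D:=|\nabla|=(-\Delta)^{\frac12},
\end{equation}
where $\wedge$ is the cross product. The equation comes from Calogero--Moser spin chains, see \cite{ZS15,LS18}. Its scaling-critical Sobolev space is $\dot H^{d/2}$, which for $d=1$ is the energy space.

Global solutions for small data were constructed for $d\geq4$ in \cite{KS18,KK21,Liu,RS24}, and for $d=3$ under angular regularity in \cite{Mar24}. Following Shatah and Struwe \cite{SS02}, Eyeson, Reyes Farina and Schikorra \cite{ERS} proved uniqueness for $d\geq3$ among smooth solutions with data in $Q+C_c^\infty$, $Q\in\S^2$, that satisfy
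\begin{equation}\label{eq:ers}
|\nabla|^\alpha\bu\in L^2_tL_x^{(\frac{2d}{2\alpha-1},2)}\quad\text{for some }\alpha\in(1,d+\tfrac12).
\end{equation}
See \cite{RF24} for a hyperbolic target. For $d=1$ the equation has a Lax pair and an explicit solution formula \cite{GL18,GL25}. With these, G\'erard and Lenzmann \cite{GL26} on the torus, and Tang and Tian \cite{TT26} on the line, extended the flow of rational solutions continuously to $H^{1/2}$. Uniqueness in those two works refers to limits of rational solutions.

Here we remove the assumption \eqref{eq:ers}. Recall that $Df(x)=c_d\,\mathrm{p.v.}\!\int\frac{f(x)-f(y)}{|x-y|^{d+1}}dy$, with $c_1=\frac1\pi$. Put $\gamma(x):=\langle x\rangle^{-d-1}$ and
\[
\Lambda_{\bu,\bv}(x):=\frac{c_d}{2}\int_{\R^d}\frac{|\bu(x)-\bu(y)|\,|\bv(x)-\bv(y)|}{|x-y|^{d+1}}\,dy,\qquad\Lambda_\bu:=\Lambda_{\bu,\bu}.
\]
For smooth $\S^2$-valued maps, $\Lambda_\bu=\bu\cdot D\bu$ is the energy density. We call $\bu\in C([0,T],L^2_{loc})$ with $|\bu|=1$ a \emph{weak solution} if $\Lambda_\bu\gamma\in L^1(\R^d\times(0,T))$ and, for all $\varphi\in C_c^\infty(\R^d)$,
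\begin{equation}\label{eq:weak}
\frac{d}{dt}\int\varphi\,\bu=-\frac{c_d}{2}\iint\frac{(\varphi(x)-\varphi(y))\ \bu(x)\wedge\bu(y)}{|x-y|^{d+1}}\,dx\,dy
\end{equation}
in the sense of distributions. Finite energy is more than enough for the integrability condition, and periodic maps are allowed.

\begin{theorem}[Unconditional uniqueness]\label{th:main}
Let $\bu,\bv$ be weak solutions with $\bu(0)=\bv(0)$. Then $\bu\equiv\bv$ in each of the following cases:
\begin{enumerate}
\item $d\geq3$ and $\bu,\bv\in C([0,T],\dot H^{d/2}(\R^d))$;
\item $d=2$ and $\bu,\bv\in L^\infty((0,T),\dot H^{5/4}(\R^2))$;
\item $d=1$.
\end{enumerate}
\end{theorem}

No smallness is assumed. For wave maps the analogue of (1) is due to Masmoudi and Planchon \cite{MP12} when $d\geq4$. For $d=3$ the Strichartz estimate behind \eqref{eq:ers} is not available, because the $L^2_tL^\infty_x$ endpoint fails \cite{KM93}. By (3), the solutions of \cite{GL26,TT26} are the only weak solutions with their data. In particular, every weak solution with such data conserves energy. Dimension two is the only one in which we do not reach the critical space: uniqueness in $C_t\dot H^s(\R^2)$ for $1\leq s<\frac54$ is left open.

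Cases (1) and (2) rest on a criterion that also contains the theorem of \cite{ERS}. Let $\|f\|_{\exp}:=\sup_{q\geq1}q^{-1}\|f\|_{L^q(\gamma\,dx)}$.

\begin{theorem}[Uniqueness criterion]\label{th:crit}
Let $d\geq1$. Two weak solutions with the same initial data coincide if
\begin{equation}\label{eq:crit}
\int_0^T\|\Lambda_{\bu,\bv}(t)\|_{\exp}\,dt<\infty.
\end{equation}
This holds if each of the two solutions satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\Lambda_\bu\in L^1_tL^\infty_x$;
\item[(b)] $\bu\in L^2_t\dot B^{\frac12+\frac dp}_{p,\infty}$ for some $p\in[1,\infty)$;
\item[(c)] $|\nabla|^\alpha\bu\in L^2_tL_x^{(\frac{2d}{2\alpha-1},\infty)}$ for some $\alpha\in(\frac12,d+\frac12)$.
\end{itemize}
It also holds if $\nabla\bv\in L^1_tL^\infty_x$ and $\sup_t\int\Lambda_\bu\gamma<\infty$.
\end{theorem}

The choice $\alpha=1$ in (c) includes the condition $\nabla\bu\in L^2_tL^{2d}_x$ of \cite{SS02}.

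Unlike \cite{ERS}, we do not pass to a wave equation, and we estimate $\bu-\bv$ in $L^2$. The integrand in this estimate is the volume of a tetrahedron inscribed in $\S^2$. This takes the place of the orthogonality argument of \cite{SS02}.

\subsection*{Outline}
Section~\ref{s:prelim} collects basic facts. Section~\ref{s:diff} contains the $L^2$-estimate, and in Section~\ref{s:proof} we deduce both theorems from it and from the results of the last two sections. In Section~\ref{s:str} we show that solutions as in (1) and (2) automatically obey a Strichartz estimate. In Section~\ref{s:one} we show that every weak solution in dimension one is given by a variant of the explicit formula of \cite{GL25}.

\section{Preliminaries: weak solutions and the energy density}\label{s:prelim}
Constants in $\aleq$ depend only on $d$ unless stated otherwise. The dot product is extended bilinearly to $\C^3$. In double integrals we write
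\[
f_x=f(x),\qquad\delta f=f(x)-f(y),\qquad d\mu=c_d|x-y|^{-d-1}dx\,dy.
\]
Fix a smooth radial cutoff $\chi$ with $\chi=1$ for $|\xi|\leq1$ and $\chi=0$ for $|\xi|\geq2$. Let $S_j$ be the multiplier $\chi(2^{-j}\xi)$, and put
\[
\Delta_j=S_j-S_{j-1},\qquad\tilde\Delta_j=S_{j+2}-S_{j-3},\qquad\bu_j=\Delta_j\bu\quad(j\geq1).
\]
Finally, $\omega:=\gamma^{1/2}$ and $\gamma_j:=2^{jd}\gamma(2^j\cdot)$.

\begin{lemma}\label{la:weak}
A weak solution satisfies $\omega\bu\in L^2_tH^{1/2}$ and $\partial_t(\omega\bu)\in L^2_tH^{-1/2}$. Moreover, \eqref{eq:weak} holds for $\varphi\in\omega H^{1/2}$, with an absolutely convergent integral.
\end{lemma}
\begin{proof}
Since $\delta(\omega\bu)=\omega_x\delta\bu+\bu_y\delta\omega$ and $\omega\in H^1$, we have $\|\omega\bu\|_{H^{1/2}}^2\aleq1+\int\Lambda_\bu\gamma$. Next, $|\bu_x\wedge\bu_y|\leq|\delta\bu|$ and $\delta(\omega\phi)=\omega_x\delta\phi+\phi_y\delta\omega$. Use $|\delta\omega|\aleq\omega_x|x-y|$ for $|x-y|\leq1$, and $|\delta\omega|\leq\omega_x+\omega_y$ otherwise. Cauchy--Schwarz gives
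\[
\iint|\delta(\omega\phi)|\,|\delta\bu|\,d\mu\aleq\|\phi\|_{H^{1/2}}\Big(1+\int\Lambda_\bu\gamma\Big)^{1/2}.
\]
The remaining claims follow by density.
\end{proof}

\begin{lemma}\label{la:density}
Let $\bu:\R^d\to\S^2$ be measurable. For $1\leq p<\infty$,
\begin{equation}\label{eq:dens1}
\|\Lambda_\bu\|_{\exp}\aleq_p1+\sup_{j\geq1}2^{j(1+\frac{2d}p)}\|\bu_j\|_{L^p}^2.
\end{equation}
If $\|\bu_j\|_{L^2}\leq2^{-j}$ for all $j\geq1$, then
\begin{equation}\label{eq:dens2}
\|\Lambda_\bu\|_{\exp}\aleq1+\sum_{j\geq1}\frac{2^j}{j}\|\bu_j\|_{L^\infty}^2.
\end{equation}
\end{lemma}
\begin{proof}
Uniformly in $q\geq1$,
\[
\|\bu(\cdot+h)-\bu\|_{L^{2q}(\gamma dx)}\aleq\min(1,|h|)+\sum_{j\geq1}\min(1,2^j|h|)\|\bu_j\|_{L^{2q}}.
\]
We square this and integrate against $|h|^{-d-1}dh$ over dyadic shells. Minkowski's inequality and Young's inequality for sequences give
\[
\|\Lambda_\bu\|_{L^q(\gamma dx)}\aleq1+\sum_{j\geq1}2^j\|\bu_j\|_{L^{2q}}^2.
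\]
For \eqref{eq:dens1} it suffices to take $2q\geq p$. By Bernstein's inequality the $j$-th term is then at most a multiple of $2^{-jd/q}$ times the supremum, and $\sum_j2^{-jd/q}\aleq q$.

For \eqref{eq:dens2} put $A_j=2^j\|\bu_j\|_{L^\infty}^2$. Then
\[
2^j\|\bu_j\|_{L^{2q}}^2\leq A_j^{1-\frac1q}2^{-\frac jq}\leq2^{-\frac j{2q}}\big(A_j+2^{-\frac j2}\big)\aleq\frac qj\big(A_j+2^{-\frac j2}\big).\qedhere
\]
\end{proof}

\section{Estimate for the difference of two solutions}\label{s:diff}
\begin{theorem}\label{th:diff}
Let $\bu,\bv$ be weak solutions, $\bw=\bu-\bv$ and $\cE(t):=\int|\bw(t)|^2\gamma$. Then $\cE$ is absolutely continuous and
\[
|\dot\cE|\aleq\int(1+\Lambda_{\bu,\bv})\,|\bw|^2\gamma.
\]
\end{theorem}

We need the following form of a classical relation between the volume and the circumradius of a tetrahedron.

\begin{lemma}\label{la:tetra}
For $a,b,c,e\in\S^2$,
\[
|\det(b-a,c-a,e-a)|\leq\tfrac12|a-b|\,|a-c|\,|b-e|\,|c-e|.
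\]
\end{lemma}
\begin{proof}
We may assume $a\notin\{b,c,e\}$. The inversion $p'=(p-a)/|p-a|^2$ maps $\S^2\setminus\{a\}$ into the plane $p'\cdot a=-\frac12$. Hence $|\det(b',c',e')|$ is the area of the triangle $b'c'e'$, which is at most $\frac12|b'-e'||c'-e'|$. Now use $|p'-e'|=\frac{|p-e|}{|p-a||e-a|}$ and multiply by $|b-a|^2|c-a|^2|e-a|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diff}]
By Lemma~\ref{la:weak} and the chain rule in $L^2_tH^{1/2}\cap H^1_tH^{-1/2}$,
\[
\dot\cE=-\iint\delta(\gamma\bw)\cdot\Omega\,d\mu,\qquad\Omega:=\bu_x\wedge\bu_y-\bv_x\wedge\bv_y.
\]
Let $\bz=\bu\wedge\bv$, so that $|\bz|\leq|\bw|$. Expanding, we find $\bw_x\cdot\Omega=\bz_x\cdot\bw_y$ and $\bw_y\cdot\Omega=-\bz_y\cdot\bw_x$. Thus
\begin{equation}\label{eq:split}
\delta(\gamma\bw)\cdot\Omega=\gamma_x(\bz_x\cdot\bw_y+\bz_y\cdot\bw_x)-\delta\gamma\ \bz_y\cdot\bw_x.
\end{equation}

\step{The region $|x-y|>1$.} Here \eqref{eq:split} is $\aleq(\gamma_x+\gamma_y)(|\bw_x|^2+|\bw_y|^2)$. Since $\gamma*\gamma\aleq\gamma$, the contribution is $\aleq\cE$.

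\step{The first term for $|x-y|\leq1$.} We have
\[
\bz_x\cdot\bw_y+\bz_y\cdot\bw_x=-\det(\bv_x-\bu_x,\bu_y-\bu_x,\bv_y-\bu_x).
\]
By Lemma~\ref{la:tetra} this is at most $\frac12|\bw_x||\bw_y||\delta\bu||\delta\bv|$ in absolute value. As $\gamma_x\approx\gamma_y$, the contribution is $\aleq\int\Lambda_{\bu,\bv}|\bw|^2\gamma$.

\step{The second term for $|x-y|\leq1$.} Write
\[
\delta\gamma=\omega_x\omega_y\big(\nabla\log\gamma(y)\cdot(x-y)+O(|x-y|^2)\big),
\]
and note that $\nabla\log\gamma$ is bounded. The first summand produces truncated Riesz transforms, which are uniformly bounded on $L^2$. The second produces an integrable kernel. So the contribution is $\aleq\|\omega\bz\|_{L^2}\|\omega\bw\|_{L^2}\leq\cE$.
\end{proof}

\section{Uniqueness: Proof of Theorems~\ref{th:main} and~\ref{th:crit}}\label{s:proof}
\begin{proof}[Proof of Theorem~\ref{th:crit}]
We use Yudovich's argument \cite{Yu63}. Let $m=1+\|\Lambda_{\bu,\bv}\|_{\exp}\in L^1(0,T)$. Theorem~\ref{th:diff}, H\"older's inequality and $|\bw|\leq2$ give $|\dot\cE|\leq Cq\,m\,\cE^{1-1/q}$ for all $q\geq2$. If $\cE(t_0)=0$, it follows that
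\[
\cE(t)\leq\Big(C\int_{t_0}^tm\Big)^q.
\]
Letting $q\to\infty$, we get $\cE(t)=0$ as long as $C\int_{t_0}^tm<1$. Finitely many such steps cover $[0,T]$.

We turn to the sufficient conditions. We have $2\Lambda_{\bu,\bv}\leq\Lambda_\bu+\Lambda_\bv$. So (a) is clear, and (b) follows from \eqref{eq:dens1}. By Bernstein's inequality, (c) implies (b) with $p=\frac{4d}{2\alpha-1}$.

In the last case $\omega\bu\in L^\infty_tH^{1/2}$, so $\|\bu(\cdot+h)-\bu\|_{L^2(\gamma dx)}\aleq_\bu|h|^{1/2}$. Interpolating with $L^\infty$, we get for $q\geq2$
\[
\|\Lambda_{\bu,\bv}\|_{L^q(\gamma dx)}\aleq_\bu1+\|\nabla\bv\|_{L^\infty}\int_{|h|\leq1}|h|^{\frac1q-d}dh\aleq q\,(1+\|\nabla\bv\|_{L^\infty}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $d\geq2$ and $s=\max(\frac d2,\frac54)$. The dilation $\bu(2^{-M}x,2^{-M}t)$ is again a weak solution. It turns the sum $\sum_{j\geq1}2^{2js}\|\bu_j(t)\|_{L^2}^2$ into
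\[
2^{M(d-2s)}\sum_{j>M}2^{2js}\|\bu_j(t)\|_{L^2}^2.
\]
This tends to zero uniformly in $t$ as $M\to\infty$. For $d\geq3$ the reason is that $\bu([0,T])$ is compact in $\dot H^{s}$. For $d=2$ we use $2s>d$; the $\dot H^s$-bound holds at every time by lower semicontinuity.

After a dilation, Theorem~\ref{th:str} below therefore applies to $\bu$ and $\bv$ on each time interval of length at most one. Together with \eqref{eq:dens2} it gives \eqref{eq:crit}, and Theorem~\ref{th:crit} shows $\bu\equiv\bv$.

For $d=1$, Theorem~\ref{th:formula} below shows that the Poisson extensions of $\bu(t)$ and $\bv(t)$ agree on $\{\operatorname{Im}z>T\}$. Being harmonic, they agree on the whole upper half-plane. Hence $\bu(t)=\bv(t)$.
\end{proof}

\section{Strichartz estimates for weak solutions}\label{s:str}
In this section $d\geq2$ and $s:=\max(\frac d2,\frac54)$.

\begin{theorem}\label{th:str}
There is $\eps_0=\eps_0(d)\in(0,1)$ with the following property. If $T\leq1$, $0<\eps\leq\eps_0$, and $\bu$ is a weak solution with
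\begin{equation}\label{eq:small}
\sum_{j\geq1}2^{2js}\|\bu_j(t)\|_{L^2}^2\leq\eps^2\quad\text{for all }t\in[0,T],
\end{equation}
then
\[
\sum_{j\geq1}\frac{2^j}{j}\|\bu_j\|_{L^2_tL^\infty_x}^2\aleq\eps^2.
\]
\end{theorem}

We gauge each dyadic piece of $\bu$, in the spirit of Tao's renormalization of wave maps \cite{Tao01}. We then run a continuity argument on frequency-dependent time scales, a device used for instance in \cite{IKT08}.

\subsection{Linear estimates}
Our replacement for $L^2_tL^\infty_x$ is a Kato smoothing norm, summed over time intervals. For a function $W$ on $\R^d\times(0,1)$ let
\[
\|W\|_{K(J)}:=\sup_{\|g\|_{L^2}\leq1}\|We^{itD}g\|_{L^2(\R^d\times J)},\qquad
\|W\|_{\cK}:=\sup\Big(\sum_m\|W\|_{K(J_m)}^5\Big)^{\frac15}.
\]
The last supremum is over finite families of disjoint intervals $J_m\subset(0,1)$. Clearly $\|W\|_\cK\leq\|W\|_{L^2_tL^\infty_x}$. For $k\geq1$ set
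\begin{gather*}
\|W\|_{Z_k}:=\sup\big\{\|WW'\|_{L^2_{x,t}}:\ \|W'\|_\cK\leq1,\ \|W'\|_{L^\infty}\leq2^{\frac k2}\big\},\\
\|W\|_{X_k}:=\max\Big\{2^{ks}\|W\|_{Z_k},\ 2^{\frac k2}\|W\|_\cK,\ k^{-\frac12}2^{\frac k2}\|W\|_{L^2_tL^\infty_x},\ 2^{k\frac{s+1}3}\|W\|_{L^3_tL^6_x}\Big\}.
\end{gather*}
All these norms are monotone in $|W|$ and invariant under translations in $x$. By Minkowski's inequality each of them satisfies
\begin{equation}\label{eq:convex}
\Big\|\Big(\sum_m|W_m|^2\Big)^{\frac12}\Big\|^2\leq\sum_m\|W_m\|^2,\qquad\big\|(\gamma_l*|W|^2)^{\frac12}\big\|\aleq\|W\|.
\end{equation}
Also $\|W\|_{Z_k}\aleq\|W\|_{Z_j}$ for $j\geq k-6$.

\begin{lemma}\label{la:free}
If $\hat f$ is supported in $\{2^{k-3}\leq|\xi|\leq2^{k+3}\}$, then $\|e^{itD}f\|_{X_k}\aleq2^{ks}\|f\|_{L^2}$.
\end{lemma}
\begin{proof}
The $Z_k$-bound holds by definition. The $L^3_tL^6_x$-bound is a standard Strichartz estimate \cite{KT98}; for $d=2$ use the $L^6_{x,t}$-estimate and H\"older's inequality in time.

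Let $Q$ be a smooth annular cutoff at frequency $2^k$ with $Qf=f$. We have the dispersive estimate
\[
\|e^{itD}Q^2\|_{L^1\to L^\infty}\aleq2^{kd}(1+2^k|t|)^{-\frac{d-1}2}.
\]
Its integral over $|t|\leq1$ is $\aleq2^{k(2s-1)}$, with an extra factor $k$ if $d=3$. By $TT^*$ and Young's inequality this gives the $L^2_tL^\infty_x$-bound for all $d$, and the $\cK$-bound for $d\neq3$.

It remains to prove the $\cK$-bound for $d=3$. We start from the known bilinear estimate (see \cite{KM93,FK00})
\begin{equation}\label{eq:bil}
\|e^{itD}Qf\ e^{itD}g\|_{L^2(\R^{3+1})}\aleq2^k\|f\|_{L^2}\|g\|_{L^2}\qquad(f,g\in L^2).
\end{equation}
It follows from Plancherel and Cauchy--Schwarz. Indeed, with $\delta_0$ the Dirac mass, bipolar coordinates give
\[
\int_{|\xi|\leq R}\delta_0(\tau-|\xi|-|\zeta-\xi|)\,d\xi\leq\frac{2\pi}{|\zeta|}R(R+|\zeta|)\min(R,|\zeta|)\leq4\pi R^2.
\]
Let $J_1,\dots,J_n$ be disjoint intervals, let $\|g_m\|_{L^2}\leq1$, and define $A_m:L^2_x\to L^2_{x,t}$ by $A_mf=1_{J_m}\,e^{itD}g_m\ e^{itD}Qf$. By the dispersive estimate,
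\[
\|A_mA_{m'}^*H(t)\|_{L^2_x}\aleq2^{2k}\,1_{J_m}(t)\int_{J_{m'}}\frac{\|H(t')\|_{L^2_x}}{|t-t'|}\,dt'.
\]
Together with \eqref{eq:bil} this yields
\[
\|A_mA_{m'}^*\|^2\aleq2^{4k}\min\Big(1,\int_{J_m}\int_{J_{m'}}\frac{dt'\,dt}{|t-t'|^2}\Big).
\]
Fix $m$ and consider the $m'$ with $|J_{m'}|\geq|J_m|$. At most three of these intervals have distance less than $|J_m|$ from $J_m$. For the others, the double integrals add up to at most $2$. By symmetry $\sum_{m,m'}\|A_mA_{m'}^*\|^2\aleq2^{4k}n$. So the block operator $(A_mA_{m'}^*)_{m,m'}$ has norm $\aleq2^{2k}n^{1/2}$. Taking the supremum over the $g_m$, we get
\[
\sum_{m=1}^n\|e^{itD}f\|_{K(J_m)}^2\aleq2^{2k}n^{\frac12}\|f\|_{L^2}^2.
\]
Hence in any family of disjoint intervals the $n$-th largest of these norms is $\aleq n^{-1/4}2^k\|f\|_{L^2}$. The fifth powers are summable.
\end{proof}

A related divisibility property of bilinear estimates, for transversal waves, is due to Tao \cite{Tao09}.

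\begin{lemma}\label{la:duhamel}
Let $I\subset[0,1]$ be a compact interval and $t_0\in I$. Let $\psi:I\to L^2$ be Lipschitz, with Fourier support as in Lemma~\ref{la:free}. If $|(\partial_t-iD)\psi|\leq WH+G$, then
\[
\|1_I\psi\|_{X_k}\aleq2^{ks}\big(\|\psi(t_0)\|_{L^2}+\|W\|_\cK\|H\|_{L^2_{x,t}}+\|G\|_{L^1_tL^2_x}\big).
\]
\end{lemma}
\begin{proof}
Normalize the bracket to $1$, and let $\Psi=e^{-itD}\psi$. By duality, the increment of $\Psi$ over an interval $J$ has $L^2$-norm at most
\[
\|W\|_{K(J)}\|H\|_{L^2(\R^d\times J)}+\|G\|_{L^1(J,L^2)}.
\]
Since $\frac15+\frac12=\frac7{10}$, H\"older's inequality shows that the $\frac{10}7$-variation of $\Psi$ is $\aleq1$.

We now use the argument behind the embedding $V^p\subset U^2$ for $p<2$, see \cite{KoT05}. Let $\Psi_n$ be the step function that is reset to $\Psi$ whenever its distance from $\Psi$ reaches $2^{-n}$, and put $\Psi_{-1}=0$. Then $\Psi=\sum_{n\geq0}(\Psi_n-\Psi_{n-1})$. The $n$-th term has $\aleq2^{10n/7}$ steps, each of norm $\aleq2^{-n}$. By \eqref{eq:convex} and Lemma~\ref{la:free} it contributes $\aleq2^{ks}2^{5n/7-n}$, which is summable.
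\end{proof}

\subsection{The equation for a dyadic piece}
Assume \eqref{eq:small}. Then $\bu-S_0\bu\in L^\infty_tH^1$, so \eqref{eq:hwm} holds almost everywhere, and we may expand it in Littlewood--Paley pieces. For $l\geq1$ define the following functions of $(x,t)$:
\[
B_l:=\sum_{j\geq l}(\gamma_l*|\bu_j|^2)^{\frac12},\qquad M_l:=1+\sum_{i=1}^l2^iB_i,\qquad a_l:=1+\sum_{i=1}^l2^iB_i^2.
\]
By \eqref{eq:small}, Bernstein's inequality and Cauchy--Schwarz,
\begin{equation}\label{eq:basic}
\sum_j\|\bu_j\|_{L^\infty_x}^2\aleq\eps^2,\qquad B_l\aleq\eps,\qquad M_l+a_l\aleq1+2^l\eps,\qquad M_l^2\aleq2^la_l.
\end{equation}
The functions $B_l,M_l,a_l$ vary slowly: their values at $x$ and $y$ agree up to a factor $C\langle2^l(x-y)\rangle^{d+1}$. Moreover,
\[
|\bu_l|+2^{-l}|\nabla\bu_l|+2^{-l}|D\bu_l|\aleq\gamma_l*|\bu_l|\aleq B_l.
\]

Suppose that $f,g$ have frequencies comparable to $2^j$. Then $D$ acts on them as convolution with $\kappa_j=2^{j(d+1)}\kappa(2^j\cdot)$, for a fixed even Schwartz function $\kappa$. Therefore
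\[
(f\wedge Dg+g\wedge Df)(x)=\int\kappa_j(h)\big(f(x)\wedge g(x-h)-f(x+h)\wedge g(x)\big)dh,
\]
which equals $\sum_m\partial_m\cB_j^m(f,g)(x)$ with
\begin{equation}\label{eq:div}
\cB_j^m(f,g)(x):=-\int_0^1\!\!\int h_m\kappa_j(h)\,f(x+\theta h)\wedge g(x-(1-\theta)h)\,dh\,d\theta.
\end{equation}
Note that $h_m\kappa_j(h)$ is an $L^1$-normalized Schwartz kernel at scale $2^{-j}$.

\begin{lemma}\label{la:low}
For $l\geq1$,
\[
|\nabla_{x,t}S_l\bu|+|DS_l\bu|\aleq M_l,\qquad2^l\big|1-|S_l\bu|^2\big|+|S_l\bu\cdot DS_l\bu|\aleq a_l.
\]
\end{lemma}
\begin{proof}
The kernels of $\nabla S_0$ and $DS_0$ are integrable. This gives the spatial bounds, and also $|DS_{l+5}\bu|\aleq M_l$. Next,
\[
\partial_tS_l\bu=S_l(S_{l+5}\bu\wedge DS_{l+5}\bu)+S_l\sum_{|i-j|\leq2,\ \max(i,j)>l+5}\bu_i\wedge D\bu_j.
\]
The first term is $\aleq M_l$. The index set of the sum is symmetric, so by \eqref{eq:div} the second term is $\aleq2^l\sum_{j>l}\gamma_l*|\bu_j|^2\aleq2^lB_l^2\aleq M_l$.

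For the second estimate let $1\leq i\leq l$, and write
\[
\bu(y)-S_l\bu(x)=\sum_{j>i}\bu_j(y)+\big(S_i\bu(y)-S_i\bu(x)\big)-\sum_{i<j\leq l}\bu_j(x).
\]
The quadratic mean of this over $|y-x|\leq2^{-i}$ is $\aleq2^{-i}+\sum_{j=1}^l\min(1,2^{j-i})B_j(x)$. We square, multiply by $2^i$ and sum over $i$. The region $|y-x|>\frac12$ being harmless, Young's inequality gives
\begin{equation}\label{eq:variance}
\int\frac{|\bu(y)-S_l\bu(x)|^2}{(2^{-l}+|x-y|)^{d+1}}\,dy\aleq a_l(x).
\end{equation}
Since $|\bu|=1$, the integral $\int\phi(x-y)|\bu(y)-S_l\bu(x)|^2dy$ equals $1-|S_l\bu|^2$ if $\phi$ is the kernel of $S_l$. It equals $-2S_l\bu\cdot DS_l\bu$ if $\phi$ is the kernel of $DS_l$. The kernels of $2^lS_l$ and $DS_l$ are $\aleq(2^{-l}+|\cdot|)^{-d-1}$, so \eqref{eq:variance} finishes the proof.
\end{proof}

By \eqref{eq:basic} we can fix $l_0=l_0(d)\geq1$ such that $|S_l\bu|\geq\frac12$ for all $l\geq l_0$, provided $\eps_0$ is small. Put $\bnu_l:=S_l\bu/|S_l\bu|$. Below, $\partial$ is any derivative in $x$ or $t$.

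\begin{lemma}\label{la:frame}
For $l\geq l_0$ there are three Lipschitz fields $\be^1,\be^2,\be^3:\R^d\times[0,T]\to\C^3$, each of which satisfies
\[
|\be|\leq1,\qquad\bnu_l\wedge\be=-i\be,\qquad|\partial\be+(\be\cdot\partial\bnu_l)\bnu_l|\aleq a_l.
\]
Moreover, $|z|\aleq\sum_m|\be^m\cdot z|+|\bnu_l\cdot z|$ for all $z\in\R^3$.
\end{lemma}
\begin{proof}
Let $\Pi_jz=\frac12(z-(\bnu_j\cdot z)\bnu_j+i\bnu_j\wedge z)$. This is the orthogonal projection onto the complex line $\{z:\bnu_j\wedge z=-iz\}$. We take for $\be^m$ the columns of $\Pi_l\Pi_{l-1}\cdots\Pi_{l_0}$.

Let $\be_j$ be a fixed column of $\Pi_j\cdots\Pi_{l_0}$. The vector $\partial\bnu_j\wedge\be_j$ is parallel to $\bnu_j$, so differentiating $\be_j=\Pi_j\be_j$ gives
\[
\partial\be_j=A_j-(\be_j\cdot\partial\bnu_j)\bnu_j,\qquad A_j:=\Pi_j\partial\be_j.
\]
Now differentiate $\be_j=\Pi_j\be_{j-1}$, and use $\Pi_j(\partial\Pi_j)\Pi_j=0$ and $\Pi_j\bnu_j=0$:
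\[
A_j=\Pi_jA_{j-1}+\Pi_j(\partial\Pi_j)(\Pi_{j-1}-\Pi_j)\be_{j-1}-(\be_{j-1}\cdot\partial\bnu_{j-1})\Pi_j(\bnu_{j-1}-\bnu_j).
\]
We have $|\bnu_j-\bnu_{j-1}|\aleq|\bu_j|\aleq B_j$ and $|\partial\bnu_j|\aleq M_j$. Thus $|A_j|\leq|A_{j-1}|+CB_jM_j$, while $|A_{l_0}|\aleq1$. By Young's inequality $\sum_{j\leq l}B_jM_j\aleq a_l$, and so $|A_l|\aleq a_l$.

Finally, at a given point write $\Pi_j=\eta_j\eta_j^*$ with unit vectors $\eta_j$. Then $\Pi_l\cdots\Pi_{l_0}=c\,\eta_l\eta_{l_0}^*$, where
\[
|c|^2=\prod_j|\eta_j^*\eta_{j-1}|^2\geq\prod_j(1-C|\bu_j|^2)\geq\tfrac12.
\]
For real $z$ we have $\sum_m|\be^m\cdot z|^2=|c|^2|\eta_l\cdot z|^2$ and $|z|^2=2|\eta_l\cdot z|^2+|\bnu_l\cdot z|^2$.
\end{proof}

For $k\geq k_0:=l_0+6$ take the fields of Lemma~\ref{la:frame} with $l=k-6$, and define
\[
\psi_k:=\big(\tilde\Delta_k(\be^m\cdot\bu_k)\big)_{m=1}^3,\qquad\beta_k:=B_{k-6},\qquad\varrho_k:=\sum_{j\geq k-6}(\gamma_k*|\bu_j|^3)^{\frac13}.
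\]

\begin{lemma}\label{la:gauge}
The map $t\mapsto\psi_k(t)\in L^2$ is Lipschitz, and pointwise
\begin{align}
|(\partial_t-iD)\psi_k|&\aleq a_k\beta_k+2^k\varrho_k^3,\label{eq:psi}\\
|\bu_k|&\aleq|\psi_k|+(2^{-k}+\eps)\sum_{|j-k|\leq2}\gamma_k*|\bu_j|+\beta_k^2.\label{eq:recover}
\end{align}
\end{lemma}
\begin{proof}
Write $\bn=S_{k-6}\bu$, $\bnu=\bnu_{k-6}$, $\br=\bu-\bn$, $\br_j=\Delta_j\br$ and $\tu=\tilde\Delta_k\bu$, and let $\be$ be one of the $\be^m$. Then $\br=\sum_{j\geq k-6}\br_j$, and $\br_j=\bu_j$ for $j\geq k-4$. Considering Fourier supports and using \eqref{eq:div}, we find
\begin{equation}\label{eq:three}
\partial_t\bu_k=\Delta_k(\bn\wedge D\tu)+\Delta_k(\tu\wedge D\bn)+\sum_m\Delta_k\partial_m\cB^m,
\end{equation}
where $\cB^m=\frac12\sum_{|i-j|\leq9}\cB_j^m(\br_i,\br_j)$. The right-hand side is bounded in $L^2_x$, which gives the Lipschitz continuity. The constraint $|\bn+\br|=1$ implies
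\begin{equation}\label{eq:normal}
2\bn\cdot\br_j=\Delta_j(1-|\bn|^2)-\Delta_j|\br|^2-2\big(\Delta_j(\bn\cdot\br)-\bn\cdot\Delta_j\br\big).
\end{equation}
The first term on the right vanishes for $j\geq k-2$.

\step{Proof of \eqref{eq:recover}.} By Lemma~\ref{la:frame}, $|\bu_k|\aleq\sum_m|\be^m\cdot\bu_k|+|\bn\cdot\bu_k|$. The difference $\be\cdot\bu_k-\tilde\Delta_k(\be\cdot\bu_k)$ is a commutator. So is the last term in \eqref{eq:normal} for $j=k$, and there $\br$ may be replaced by $\tu$. Since $|\nabla\be|+|\nabla\bn|\aleq1+2^k\eps$, both are bounded by the middle term of \eqref{eq:recover}. Lastly, $|\Delta_k|\br|^2|\aleq\beta_k^2$.

\step{Local notation.} To prove \eqref{eq:psi} at a point $(x_0,t)$, let
\[
\alpha^2=2^{-k}a_k(x_0,t),\qquad\beta=\beta_k(x_0,t),\qquad\varrho=\varrho_k(x_0,t).
\]
Then $\beta\aleq\alpha\aleq1$. Let $\beta_{(j)}$ and $\varrho_{(j)}$ be the $j$-th summands of $\beta$ and $\varrho$. We move $x_0$ to the origin and dilate space and time by $2^k$, keeping the names of all objects. The claim becomes
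\[
|(\partial_t-iD)\psi_k(0,t)|\aleq\alpha^2\beta+\varrho^3.
\]
We write $f=O_p(A)$ if $\|f\|_{L^p(B(x,1))}\leq CA\langle x\rangle^C$ for all $x$, with $C=C(d)$, and we put $O=O_\infty$. These classes obey H\"older's inequality. They are preserved by convolution with $L^1$-normalized Schwartz kernels at scales $\aleq1$. A Schwartz kernel at scale $\approx1$ maps $O_1(A)$ to $O(A)$.

By Lemmas~\ref{la:low} and~\ref{la:frame} and slow variation,
\begin{gather*}
\partial\bn,\ D\bn,\ \partial\bnu=O(\alpha),\qquad1-|\bn|^2,\ \bnu\cdot D\bn=O(\alpha^2),\\
\partial\be=-(\be\cdot\partial\bnu)\bnu+O(\alpha^2).
\end{gather*}
Also $\br_j=O_2(\beta_{(j)})$, $\br_j=O_3(\varrho_{(j)})$ and $\tu,D\tu=O(\beta)$. The commutator in \eqref{eq:normal} is $O_2(\alpha\beta)$, and it is $O(\alpha\beta)$ for $|j-k|\leq2$. Hence
\begin{equation}\label{eq:normal2}
\bnu\cdot\tu,\ \bnu\cdot\bu_k=O(\alpha\beta),\qquad\bnu\cdot\br_j=O_2(\alpha^2)+O_{3/2}(\varrho^2)\ \text{ uniformly in }j.
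\end{equation}

We use two further facts. First, integrate $\nabla\be$ along a segment. Up to powers of $\langle x\rangle\langle y\rangle$, the difference $\be(x)-\be(y)$ is a multiple of $\bnu(y)$ of size $\alpha$, plus an error of size $\alpha^2$. So if $f=O_1(A)$ and $\bnu\cdot f=O_1(A')$, then for a fixed Schwartz function $\phi$,
\begin{equation}\label{eq:commute}
\be\cdot(\phi*f)-\phi*(\be\cdot f)=O(\alpha^2A+\alpha A').
\end{equation}
Second, $\be\cdot\bnu=0$, and the cross product of two tangent vectors is normal. Thus
\begin{equation}\label{eq:cross}
\be\cdot(\bnu\wedge f)=i\,\be\cdot f,\qquad|\be\cdot(f\wedge g)|\aleq|\bnu\cdot f||g|+|f||\bnu\cdot g|.
\end{equation}
From now on $\equiv$ means equality up to $O(\alpha^2\beta+\varrho^3)$.

\step{The first term of \eqref{eq:three}.} The field $\bn\wedge D\tu$ is orthogonal to $\bnu$, and $D$ acts on $\tu$ by a Schwartz kernel. By \eqref{eq:normal2}, \eqref{eq:commute} and \eqref{eq:cross},
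\[
\be\cdot\Delta_k(\bn\wedge D\tu)\equiv i\Delta_k(|\bn|\,\be\cdot D\tu)\equiv i\Delta_k(\be\cdot D\tu)\equiv iD\Delta_k(\be\cdot\tu).
\]

\step{The second term of \eqref{eq:three}.} Since $\tu\wedge D\bn=O(\alpha\beta)$, we get in the same way
\[
\be\cdot\Delta_k(\tu\wedge D\bn)\equiv\Delta_k\big(\be\cdot(\tu\wedge D\bn)\big)\equiv0.
\]

\step{The third term of \eqref{eq:three}.} We have $\cB^m=O_1(\beta^2)$, so \eqref{eq:commute} gives $\be\cdot\Delta_k\partial_m\cB^m\equiv\Delta_k\partial_m(\be\cdot\cB^m)$. Apply \eqref{eq:cross} under the integral \eqref{eq:div}. Replacing $\bnu(x)$ by its value at the translated points costs a factor $\alpha$, up to powers of $\langle x\rangle\langle h\rangle$. With \eqref{eq:normal2} and H\"older's inequality we obtain
\[
\be\cdot\cB_j^m(\br_i,\br_j)=O_1\big(\alpha^2(\beta_{(i)}+\beta_{(j)})+\varrho^2(\varrho_{(i)}+\varrho_{(j)})\big).
\]
Summing over $|i-j|\leq9$ shows $\be\cdot\Delta_k\partial_m\cB^m\equiv0$.

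\step{Conclusion.} We have $\partial_t\be\cdot\bu_k=-(\be\cdot\partial_t\bnu)(\bnu\cdot\bu_k)+O(\alpha^2\beta)\equiv0$. Using $\tilde\Delta_k\Delta_k=\Delta_k$, and then \eqref{eq:commute} twice more, we arrive at
\[
\partial_t\tilde\Delta_k(\be\cdot\bu_k)\equiv iD\Delta_k(\be\cdot\tu)\equiv i\,\be\cdot D\bu_k\equiv iD\tilde\Delta_k(\be\cdot\bu_k).
\]
Evaluating at the origin proves \eqref{eq:psi}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:str}}
For a compact interval $I\subset[0,T]$ let $x_j(I)=\|1_I\bu_j\|_{X_j}$. Bernstein's inequality, \eqref{eq:small} and $d\leq2s$ give
\begin{equation}\label{eq:trivial}
x_j(I)\aleq\eps\big((2^j|I|)^{\frac13}+(2^j|I|)^{\frac12}\big).
\end{equation}
Define
\[
\Theta(\tau):=\sup\Big\{\Big(\sum_{j=1}^Nx_j(I)^2\Big)^{\frac12}:\ N\geq1,\ I\subset[0,T],\ 2^N|I|\leq\tau\Big\}.
\]
By \eqref{eq:trivial} and \eqref{eq:convex}, $\Theta(1)\aleq\eps$ and $\Theta(2\tau)\leq\sqrt2\,\Theta(\tau)$. We claim that
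\begin{equation}\label{eq:boot}
\Theta(\tau)\aleq\eps+\eps^{\frac12}\Theta(\tau)+\Theta(\tau)^3\qquad\text{whenever }\Theta(\tau)\leq1.
\end{equation}
For small $\eps_0$, induction on $n$ then gives $\Theta(2^n)\aleq\eps$ uniformly in $n$. Hence $\sum_jx_j([0,T])^2\aleq\eps^2$, which implies the theorem.

To prove \eqref{eq:boot}, fix $N$ and $I$ with $2^N|I|\leq\tau$, and write $\Theta=\Theta(\tau)$, $x_j=x_j(I)$. All norms below are taken on $I$. For $j>N$ we split $I$ into $2^{j-N}$ equal parts and get $x_j\leq2^{(j-N)/2}\Theta$. Consequently,
\[
y_k:=\sum_{j\geq k-6}2^{-\frac34(j-k)}x_j\qquad\text{satisfies}\qquad\sum_{k_0\leq k\leq N}y_k^2\aleq\Theta^2.
\]
Let $k_0\leq k\leq N$. Since $s\geq\frac{s+1}3\geq\frac34$, we have by \eqref{eq:convex} and Minkowski's inequality
\begin{equation}\label{eq:beta}
\|\beta_k\|_{Z_k}\aleq2^{-ks}y_k,\qquad\|\beta_k\|_{L^3_tL^6_x}+\|\varrho_k\|_{L^3_tL^6_x}\aleq2^{-k\frac{s+1}3}y_k.
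\end{equation}

\step{Estimating $\psi_k$.} We split $a_k\aleq1+W^2+V^2$, where
\[
W^2=\sum_{l=1}^k2^l\Big(\sum_{l\leq j\leq k}(\gamma_l*|\bu_j|^2)^{\frac12}\Big)^2,\qquad V^2=\sum_{l=1}^k2^l\Big(\sum_{j>k}(\gamma_l*|\bu_j|^2)^{\frac12}\Big)^2.
\]
By \eqref{eq:convex}, \eqref{eq:basic} and Young's inequality,
\begin{gather*}
\|W\|_\cK^2\aleq\sum_{l\leq k}\Big(\sum_{l\leq j\leq k}2^{\frac{l-j}2}x_j\Big)^2\aleq\Theta^2,\qquad\|W\|_{L^\infty}\aleq2^{\frac k2}\eps,\\
\|V\|_{L^3_tL^6_x}\aleq2^{\frac k2}2^{-k\frac{s+1}3}y_k.
\end{gather*}
The definition of $Z_k$ and \eqref{eq:beta} now yield
\[
2^{ks}\|W\beta_k\|_{L^2_{x,t}}\aleq(\Theta+\eps)y_k,\qquad2^{ks}\|V^2\beta_k+2^k\varrho_k^3\|_{L^1_tL^2_x}\aleq y_k^3.
\]
Fix $t_0\in I$ and let $\eps_k=2^{ks}(\|\bu_k(t_0)\|_{L^2}+\|\beta_k\|_{L^1_tL^2_x})$. By \eqref{eq:small} and $|I|\leq1$ we have $\sum_k\eps_k^2\aleq\eps^2$. We apply Lemma~\ref{la:duhamel} to \eqref{eq:psi}, with $H=CW\beta_k$, and obtain
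\[
\|\psi_k\|_{X_k}\aleq\eps_k+(\Theta+\eps)^2y_k.
\]

\step{Returning to $\bu_k$.} By \eqref{eq:trivial}, the middle term of \eqref{eq:recover} has $X_k$-norm $\aleq2^{-k/2}\eps+\eps y_k$.

For the term $\beta_k^2$ we use $\beta_k\aleq\eps$. By \eqref{eq:beta}, the first and last components of its $X_k$-norm are $\aleq\eps y_k$. For the other two, slow variation gives $\|\beta_k\|_{L^\infty_x}\aleq2^{kd/6}\|\beta_k\|_{L^6_x}$. Therefore
\[
2^{\frac k2}\|\beta_k^2\|_{L^2_tL^\infty_x}\aleq2^{\frac k2}\eps^{\frac12}\|\beta_k\|_{L^3_tL^\infty_x}^{\frac32}\aleq\eps^{\frac12}2^{k\frac{d-2s}4}y_k^{\frac32}\aleq\eps^{\frac12}y_k.
\]
Altogether,
\[
x_k\aleq\eps_k+2^{-\frac k2}\eps+(\eps^{\frac12}+\Theta^2)y_k\qquad(k_0\leq k\leq N).
\]
For $k<k_0$ we have $x_k\aleq\eps$ by \eqref{eq:trivial}. Taking the $\ell^2$-norm in $k$ proves \eqref{eq:boot}.\qed

\section{An explicit formula for weak solutions in dimension one}\label{s:one}
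Let $d=1$ and let $\bu$ be a weak solution. As in \cite{GL18} we use the Pauli matrices $\sigma$, and we consider the Hermitian projection $P=\frac12(I+\bu\cdot\sigma)$. Since $[a\cdot\sigma,b\cdot\sigma]=2i(a\wedge b)\cdot\sigma$, equation \eqref{eq:weak} reads
\[
\frac d{dt}\int\varphi P=L(\varphi):=\frac i2\iint\delta\varphi\,[P_x,P_y]\,d\mu.
\]
Let $\cH f(x)=\frac i\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{x-y}dy$. This is the self-adjoint multiplier $\operatorname{sgn}\xi$, and we put $f_\pm=\frac12(f\pm\cH f)$. Fix $z\in\C$ with $\operatorname{Im}z>T$, and set
\[
q(x)=\frac1{x-z},\qquad\cM_m(t):=\int_\R(qP(t)\cH)^m\big(qP(t)\big)\,dx\quad(m\geq1).
\]
Then $|\cM_m|\aleq\|q\|_{L^2}^2(\operatorname{Im}z)^{1-m}$.

\begin{theorem}\label{th:formula}
For $t\in[0,T]$, and with $\operatorname{Im}A=\frac1{2i}(A-A^*)$,
\[
\int_\R\frac{\operatorname{Im}z}{|x-z|^2}\big(P(t)-P(0)\big)dx=\operatorname{Im}\sum_{m\geq1}(-t)^m\cM_m(0).
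\]
\end{theorem}

Formally, this follows from $\dot\cM_m=-(m+1)\cM_{m+1}$. To justify the differentiation we need an $L^\infty$-bound on certain auxiliary functions. We obtain such a bound for real weights, and then return to the complex weight $q$ by analytic continuation.

For a matrix function $V\in L^2\cap L^\infty$ with $\|V\|_{L^\infty}<1$, a Neumann series gives a unique $f\in L^2(\R,\C^{2\times2})$ with
\[
f=Vg,\qquad g=I-\cH f.
\]
We define
\[
\cF(V):=\int(f-V)=\sum_{m\geq1}(-1)^m\int(V\cH)^mV.
\]

\begin{lemma}\label{la:factor}
Let $V,V_1,V_2\in L^2$ be Hermitian, with $L^\infty$-norm at most $\frac12$. Then
\[
\|g\|_{L^\infty}\aleq1,\qquad\|f_1-f_2\|_{L^2}\aleq\|V_1-V_2\|_{L^2},\qquad\|f\|_{H^{1/2}}\aleq\|V\|_{H^{1/2}},
\]
and
\begin{equation}\label{eq:Fdiff}
\cF(V_1)-\cF(V_2)=\int\big(g_2^*(V_1-V_2)g_1-(V_1-V_2)\big).
\end{equation}
\end{lemma}
\begin{proof}
The first bound is the classical argument for factoring a positive definite symbol. We have $g-f=I-2f_+$ and $g+f=I+2f_-$. So the Fourier transform of $(g+f)^*(g-f)-I\in L^1+L^2$ is supported in $[0,\infty)$. On the other hand, $(g+f)^*(g-f)=g^*(I-V^2)g$ is Hermitian. It therefore equals $I$, and $g$ is bounded.

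The identity $(1+V_1\cH)(f_1-f_2)=(V_1-V_2)g_2$ gives the second bound. Applying it to $0$ and to translates of $V$ gives the third.

Finally, $g_2^*(V_1-V_2)g_1=f_1-f_2^*-(\cH f_2)^*f_1+f_2^*\cH f_1$. As $\cH$ is self-adjoint, the right-hand side of \eqref{eq:Fdiff} equals $\cF(V_1)-\cF(V_2)^*$. The case $V_1=V_2$ shows that $\cF(V_2)$ is Hermitian.
\end{proof}

We take $V=\theta P(t)$, where $\theta=aq+b\bar q$ and $|a|,|b|<\frac14\operatorname{Im}z$. We write $h=h_\theta:=Pg$, so that $f=\theta h$.

The integral $L(q)$ converges absolutely and is integrable in time. For $|x-y|\leq1$ this follows from $|\delta q|\aleq_z\gamma_x|x-y|$ and Cauchy--Schwarz. For $|x-y|>1$ use $\delta q=-(x-y)q_xq_y$ and the convergence of $\iint_{|x-y|>1}(\langle x\rangle\langle y\rangle|x-y|)^{-1}$.

\begin{lemma}\label{la:evolution}
For all such $a,b\in\C$ and all $t\in[0,T]$,
\begin{equation}\label{eq:evolution}
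\cF(\theta P(t))-\cF(\theta P(0))+\int_0^tL(\theta)=-\int_0^t\!\!\int_\R h_{\bar\theta}^*\big(aq\,\cH(qh_\theta)+b\bar q\,\cH(\bar qh_\theta)\big).
\end{equation}
\end{lemma}
\begin{proof}
By the Neumann series both sides are holomorphic in $(a,b)$. A holomorphic function on a bidisc centered at the origin that vanishes on $\{b=\bar a\}$ vanishes identically. We may thus assume that $\theta$ is real, so that Lemma~\ref{la:factor} applies.

\step{The chain rule.} The function $\theta/\omega$ is bounded and Lipschitz, hence a multiplier on $H^{1/2}$. By Lemma~\ref{la:weak}, $V\in L^2_tH^{1/2}$, and $\partial_tV\in L^2_tH^{-1/2}$ acts by $\phi\mapsto L(\theta\phi)$. In particular $V$, $f$ and $\cF(V)$ are continuous in time, the first two with values in $L^2$.

Apply \eqref{eq:Fdiff} to $V(t+\tau)$ and $V(t)$, divide by $\tau$, and let $\tau\to0$. The difference quotients of $V$ converge strongly in $L^2_tH^{-1/2}$. They are paired with the entries of $\overline{g(t)}\otimes g(t+\tau)-I\otimes I$. By Lemma~\ref{la:factor} these are bounded in $L^2_tH^{1/2}$ and converge in $L^2_{x,t}$, so they converge weakly in $L^2_tH^{1/2}$. Hence $\cF(V)$ is absolutely continuous in time, and
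\begin{gather*}
\frac d{dt}\cF(V)+L(\theta)=\frac i2\iint\mathcal N\,d\mu,\\
\mathcal N:=\theta_xg_x^*[P_x,P_y]g_x-\theta_yg_y^*[P_x,P_y]g_y.
\end{gather*}

\step{The cancellation.} Since $f=\theta Pg$,
\[
\mathcal N=f_x^*P_yg_x-g_x^*P_yf_x+f_y^*P_xg_y-g_y^*P_xf_y.
\]
Let $U=2P-I$. Using $Pf=f$ and $f^*g=g^*f$, one checks by expanding that
\[
\mathcal N=\delta f^*\,\frac{U_x+U_y}2\,\delta g-\delta g^*\,\frac{U_x+U_y}2\,\delta f-\delta\theta\,(h_y^*h_x-h_x^*h_y).
\]
In the integral of the first two terms, symmetry allows us to replace $\frac12(U_x+U_y)$ by $U_x$. As $\delta g=\delta f_--\delta f_+$, this integral equals
\[
2\iint\big(\delta f_+^*\,U_x\,\delta f_--\delta f_-^*\,U_x\,\delta f_+\big)d\mu.
\]
We claim that it vanishes. If $\phi_1,\phi_2$ are Schwartz functions with frequencies in the same half-line, then $D$ acts on them and on their product as the same multiple of $\partial_x$. Thus
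\[
\frac1\pi\int\frac{\delta\phi_1\,\delta\phi_2}{(x-y)^2}\,dy=\phi_1D\phi_2+\phi_2D\phi_1-D(\phi_1\phi_2)=0.
\]
The left-hand side is continuous from $H^{1/2}\times H^{1/2}$ to $L^1_x$. So it also vanishes for the entries of $f_\pm^*$ and $f_\mp$, which proves the claim.

We are left with
\[
\frac d{dt}\cF(V)+L(\theta)=\frac i\pi\,\mathrm{p.v.}\!\iint\frac{\delta\theta}{(x-y)^2}\,h_x^*h_y\,dx\,dy.
\]
Inserting $\delta\theta=-(x-y)(aq_xq_y+b\bar q_x\bar q_y)$ and integrating in time gives \eqref{eq:evolution}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Put $\cM_0(t):=\int_0^tL(q)$ and take $b=0$ in \eqref{eq:evolution}. The left-hand side becomes $a\sum_{m\geq0}(-a)^m(\cM_m(t)-\cM_m(0))$. On the right-hand side,
\[
qh_\theta=\sum_{m\geq0}(-a)^m(qP\cH)^m(qP),\qquad qh_{\bar\theta}^*=\sum_{m\geq0}(-a)^m\big((\bar qP\cH)^m(\bar qP)\big)^*.
\]
By self-adjointness of $\cH$, the terms with indices $m$ and $m'$ combine to $\cM_{m+m'+1}$. Comparing powers of $a$, we obtain
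\[
\cM_m(t)-\cM_m(0)=-(m+1)\int_0^t\cM_{m+1}\qquad(m\geq0).
\]
So $\cM_0$ is smooth, and its $m$-th derivative is $(-1)^mm!\,\cM_m$. Since $t<\operatorname{Im}z$, the bound on $\cM_m$ and Taylor's theorem give $\cM_0(t)=\sum_{m\geq1}(-t)^m\cM_m(0)$.

Finally, $L(q)^*=L(\bar q)$, and $q-\bar q=2i\operatorname{Im}z/|x-z|^2$ belongs to $\omega H^{1/2}$. By Lemma~\ref{la:weak},
\[
\cM_0(t)-\cM_0(t)^*=\int(q-\bar q)\big(P(t)-P(0)\big),
\]
and the theorem follows.
\end{proof}

\end{document}
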